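\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mF}{\mathscr{F}}
\newcommand{\mR}{\mathscr{R}}
\newcommand{\mS}{\mathscr{S}}
\newcommand{\mT}{\mathscr{T}}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{\bf The maximum product of $r$-cross $t$-intersecting families of subspaces of arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge3$, and let $\mF_1,\dots,\mF_r$ be $r$-cross $t$-intersecting families of subspaces of $\mathbb F_q^n$, of dimensions $k_1,\dots,k_r$. We determine the maximum of $\prod_i|\mF_i|$ and all extremal structures for all but finitely many parameter sets $(q,r,t,n,k_1,\dots,k_r)$. No lower bound on $n$ in terms of the $k_i$ is assumed. In an extremal configuration, $\mF_i$ consists of the $k_i$-subspaces that meet a common subspace $Z$ in codimension at most $d_i$, where $d_1+\dots+d_r=\dim Z-t$.
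\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} describes the largest $t$-intersecting families of $k$-sets when the ground set is large. Ahlswede and Khachatrian \cite{AK} completed it by finding the answer for ground sets of every size. This paper concerns the corresponding question for products of several families of subspaces.

Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$, let $\qb Vk$ be the set of its $k$-subspaces, and let $\qb nk$ be the size of this set. The largest $t$-intersecting subfamilies of $\qb Vk$ are known for all $n$ \cite{FW,Hsieh,Tanaka}. Families $\mF_i\subseteq\qb V{k_i}$ $(1\le i\le r)$ are \emph{$r$-cross $t$-intersecting} if $\dim(F_1\cap\dots\cap F_r)\ge t$ whenever $F_i\in\mF_i$. The basic problem is to maximize $\prod_i|\mF_i|$. The obvious candidates are the \emph{stars}, where each $\mF_i$ consists of all $k_i$-subspaces through one common $t$-subspace.

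For $r=2$ see Tokushige \cite{Tok} and Suda and Tanaka \cite{ST}. For general $r$, Cao, Lu, Lv and Wang \cite{CLLW} proved that stars are extremal when $n$ exceeds the sum of the two largest $k_i$ by at least $t+1$. Frankl and Tokushige \cite{FT} conjectured that $n\ge\frac r{r-1}\max k_i$ is enough when $t=1$. The case of identical families is a theorem of Chowdhury and Patk\'os \cite{CP}. Shimizu and Tokushige \cite{ShT} proved the conjecture when all $k_i$ equal $k$ and $n-k$ is large in terms of $q$ and $r$. Li, Lv and Wen \cite{LLW} showed that stars are extremal for $r\ge3$ and $n\ge\frac r{r-1}(\max k_i+t)+1$. Yao, Liu and Wang \cite{YLW} solved the problem under the extra condition that $\dim(\bigcap_{F\in\mF_i}F)<t$ for each $i$, when all $k_i$ equal $k$ and $n\ge2k+2t+2r+1$.

For $r\ge3$, all these results lie in the range where stars solve the unrestricted problem. Outside this range other families are needed. For a subspace $Z$ of $V$ and an integer $d\ge0$, write
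$$\mA_k(Z,d)=\left\{F\in\qb Vk:\ \dim(F\cap Z)\ge\dim Z-d\right\}.$$
If $\dim Z=t+d_1+\dots+d_r$, then the families $\mA_{k_i}(Z,d_i)$ are $r$-cross $t$-intersecting. Stars are the case $d_1=\dots=d_r=0$. For example, let $(q,r,t,n)=(2,3,2,7)$ and $k_1=k_2=k_3=5$. Stars give the product $155^3$, while $(d_1,d_2,d_3)=(1,1,2)$ gives the larger product $63^2\cdot2667$.

Throughout, $r\ge3$, $1\le t\le k_i<n$, and
$$L=\sum_{i=1}^r(n-k_i)>n-t.$$
If $L\le n-t$, then all families are $r$-cross $t$-intersecting and there is no problem to solve. We shall assume that at least one of the following inequalities holds:
\begin{equation}\label{cond}
q^{L+t}\ge2^{10^9},\qquad q^t>(24r)^r,\qquad q^{L-n}\ge26r.
\end{equation}
Since $L+t$ exceeds both $n$ and $r$, \emph{the first inequality holds for all but finitely many parameter sets $(q,r,t,n,k_1,\dots,k_r)$}. The other two reach parameters of moderate size. For instance, the second always holds when $r=3$ and $t\ge19$.

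\begin{thm}\label{main1}
Suppose that one of the inequalities \eqref{cond} holds. Let $\mF_i\subseteq\qb V{k_i}$ $(1\le i\le r)$ be $r$-cross $t$-intersecting families for which $\prod_i|\mF_i|$ is maximum. Then there are non-negative integers $d_1,\dots,d_r$ and a subspace $Z$ of dimension $t+d_1+\dots+d_r$ such that $\mF_i=\mA_{k_i}(Z,d_i)$ for every $i$. Consequently
$$\prod_{i=1}^r|\mF_i|=\max_{\substack{d_1,\dots,d_r\ge0\\ z=t+d_1+\dots+d_r\le n}}\ \prod_{i=1}^r\ \sum_{e=0}^{d_i}q^{e(k_i-z+e)}\qb ze\qb{n-z}{k_i-z+e}.$$
\end{thm}

\begin{thm}\label{main2}
In the situation of Theorem \ref{main1}, the following hold.
\begin{itemize}
\item[\rm(i)] If $L>n$, or if $L=n$ and $k_1=\dots=k_r$, then the families are stars.
\item[\rm(ii)] If $k_1=\dots=k_r$, then the $d_i$ can be chosen to differ from each other by at most one.
\item[\rm(iii)] If $k_1=\dots=k_r=k\ge t+r-1$ and $n\le\frac{rk}{r-1}-7$, then $\bigcap_{F\in\mF_i}F=\{0\}$ for every $i$.
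\end{itemize}
\end{thm}

Part (i) shows that stars are extremal as soon as $n$ exceeds $\frac r{r-1}$ times the \emph{average} of the $k_i$, whatever $t$ is. Up to finitely many cases, this extends the Frankl--Tokushige conjecture to all $t$. By (iii), Theorem \ref{main1} also solves the problem of \cite{YLW} at the lower end of the range of $n$. When $L=n-t+1$, the intersection condition says that the sum of the annihilators of $F_1,\dots,F_r$ is never direct. Thus Theorem \ref{main1} includes a product counterpart of the Erd\H{o}s matching theorem for subspaces of Iarovikova and Kupavskii \cite{IK}.

Section 2 reduces the problem to a weighted problem on sets. The main work is in Section 3, where we solve the weighted problem with estimates that are uniform in all parameters, including $r$. The theorems are deduced in Section 4.

\section{Reduction to families of sets}

It is known that combinatorial shifting can be realized by degenerating subspaces of an exterior power; see Woodroofe \cite{Wood} and Bulavka, Gandini and Woodroofe \cite{BGW}. Shifted families correspond to the Schubert unions of Hansen, Johnsen and Ranestad \cite{HJR}. We use both ideas. Full proofs are given, since we must follow the number of decomposable vectors and the case of equality.

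Put $U=V^*$, $\ell_i=n-k_i$ and $[z]=\{1,\dots,z\}$. Let $F^\perp\le U$ denote the annihilator of $F\le V$. Then $\dim\bigcap_iF_i\ge t$ if and only if $\dim\sum_iF_i^\perp\le n-t$. For $T\in\qb U\ell$, let $\omega_T\in\Lambda^\ell U$ be the wedge product of a basis of $T$. For a subspace $W\le\Lambda^\ell U$, write
$$\Pt(W)=\left\{T\in\qb U\ell:\ \omega_T\in W\right\}.$$

Fix a basis $e_1,\dots,e_n$ of $U$. For $C=\{c_1<\dots<c_\ell\}\subseteq[n]$, put
$$e_C=e_{c_1}\wedge\dots\wedge e_{c_\ell},\qquad w(C)=q^{-\sum_h(c_h-h)}.$$
The \emph{weight} $w(\mT)$ of a family is the sum of the weights of its members. A family $\mT$ of $\ell$-sets is \emph{shifted} if it is closed under replacing an element of a member by a larger element outside that member.

There are $q^{\ell(n-\ell)}w(C)$ subspaces $T$ whose reduced echelon form has pivot set $C$. For each of them, $\omega_T$ is, up to a scalar, $e_C$ plus a combination of other monomials $e_{C'}$ with $c'_h\ge c_h$ for all $h$. So if $W$ is spanned by the monomials of a shifted family $\mT$, then $T\in\Pt(W)$ exactly when its pivot set is in $\mT$, and
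\begin{equation}\label{count}
|\Pt(W)|=q^{\ell(n-\ell)}w(\mT).
\end{equation}
For $Y\le U$, put $W(Y,a)=\Lambda^aY\wedge\Lambda^{\ell-a}U$. If $Y=\gen{e_{z+1},\dots,e_n}$, this space corresponds to the shifted family $\{C:|C\cap[z]|\le\ell-a\}$. It follows that, for every $Y$,
$$\Pt(W(Y,a))=\left\{T\in\qb U\ell:\ \dim(T\cap Y)\ge a\right\}.$$

Let $\iota_\alpha$ denote contraction by $\alpha\in\Lambda U^*$. A tuple of subspaces $W_i\le\Lambda^{\ell_i}U$ is \emph{bounded} if
\begin{equation}\label{bounded}
\iota_{\alpha_1}x_1\wedge\dots\wedge\iota_{\alpha_r}x_r=0
\end{equation}
for all $x_i\in W_i$ and all homogeneous $\alpha_i$ for which the product has degree $n-t+1$. This property is invariant under $GL(U)$. Every contraction of $\omega_T$ lies in $\Lambda T$. Hence, if the $\mF_i$ are $r$-cross $t$-intersecting, then the spans of $\{\omega_{F^\perp}:F\in\mF_i\}$ form a bounded tuple.

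Given a decomposition $U=\gen v\oplus H$, let $\pi$ be the projection of $\Lambda^\ell U=\Lambda^\ell H\oplus(v\wedge\Lambda^{\ell-1}H)$ onto the second summand. Define
$$S(W)=(W\cap\Lambda^\ell H)\oplus\pi(W).$$
Clearly $\dim S(W)=\dim W$.

\begin{lem}\label{shift}
{\rm(i)} We have $|\Pt(W)|\le|\Pt(S(W))|$. If equality holds, then for every $A\in\qb H{\ell-1}$ with $A+\gen v\in\Pt(S(W))$ there is $h\in H$ with $(v+h)\wedge\omega_A\in W$.

{\rm(ii)} If $(W_1,\dots,W_r)$ is bounded, then so is $(S(W_1),\dots,S(W_r))$.
\end{lem}
\begin{proof}
(i) The two sets have the same members inside $H$. Every other $\ell$-subspace is uniquely of the form $A+\gen{v+h}$ with $A\in\qb H{\ell-1}$ and $h\in H/A$. Fix $A$, and put $K=\{h\in H/A:h\wedge\omega_A\in W\}$. The set of $h$ giving members of $\Pt(W)$ is empty or a coset of $K$. In the latter case $v\wedge\omega_A\in\pi(W)$, and the set of $h$ giving members of $\Pt(S(W))$ is $K$. Both assertions follow.

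(ii) Grade $\Lambda U$ by the number of factors $v$. The space $S(W_i)$ is spanned by the top homogeneous components of elements of $W_i$. In \eqref{bounded} we may take each $\alpha_i$ to be a monomial in the basis dual to $v$ together with a basis of $H$. Then $\iota_{\alpha_i}$ changes the grading by a constant. So the product formed from the top components of $x_1,\dots,x_r$ is a homogeneous component of the product formed from $x_1,\dots,x_r$, and it vanishes.
\end{proof}

\begin{lem}\label{unshift}
Suppose that $S(W)=W(Y,a)$, where $a\le\dim Y<n-\ell+a$, and that $|\Pt(W)|=|\Pt(S(W))|$. Then $W=W(Y',a)$ for some $Y'$ with $\dim Y'=\dim Y$.
\end{lem}
\begin{proof}
We may assume $a\ge1$. Suppose that $Y\not\le H$ and $v\notin Y$. By the bounds on $\dim Y$, there is $T\in\qb U\ell$ with $\dim(T\cap Y)=a$, $T\cap Y\not\le H$ and $v\notin T+Y$. Since $S(W)$ is closed under $\pi$, the subspace $(T\cap H)+\gen v$ is in $\Pt(S(W))$. But it meets $Y$ in dimension $a-1$, a contradiction. Two cases remain.

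\medskip\noindent{\bf Case 1.} $Y\le H$.

If $T\in\Pt(W)$, then $T$ or $(T\cap H)+\gen v$ is in $\Pt(S(W))$, so $\dim(T\cap Y)\ge a$. By counting, $\Pt(W)=\Pt(W(Y,a))$. Hence $W$ contains $W(Y,a)$, and the two spaces have the same dimension.

\medskip\noindent{\bf Case 2.} $v\in Y$.

Put $Y_0=Y\cap H$. Choose a basis $f_1,\dots,f_{n-1}$ of $H$ such that $Y_0=\gen{f_j:j\in J}$ for some $J$. The space $W\cap\Lambda^\ell H$ is spanned by the monomials with at least $a$ indices in $J$. By Lemma \ref{shift}, for each $(\ell-1)$-set $I$ with $|I\cap J|\ge a-1$ there is $h_I\in H$ with $(v+h_I)\wedge f_I\in W$. If $|I\cap J|\ge a$, then $h_I$ may be changed arbitrarily. If $|I\cap J|=a-1$, its coordinates in $I\cup J$ may be changed arbitrarily.

Fix $m\notin J$. We claim that the $m$th coordinate of $h_I$ is the same for all $I$ with $m\notin I$ and $|I\cap J|=a-1$. These sets are connected by exchanges of one element, so it suffices to compare two of them of the form $I=B\cup\{i\}$ and $I'=B\cup\{i'\}$. The span of $f_i+f_{i'}$ and the $f_j$ with $j\in B$ meets $Y_0$ in dimension $a-1$. So there is $h\in H$ with $(v+h)\wedge(f_i+f_{i'})\wedge f_B\in W$. Subtraction gives
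$$(h-h_I)\wedge f_i\wedge f_B+(h-h_{I'})\wedge f_{i'}\wedge f_B\in W\cap\Lambda^\ell H.$$
The coefficients of $f_m\wedge f_I$ and $f_m\wedge f_{I'}$ in this vector must vanish. This proves the claim.

Thus one vector $h_0$ can serve as every $h_I$. Then $W$ contains $W(Y_0+\gen{v+h_0},a)$, and again the dimensions agree.
\end{proof}

Let $C_i$ be an $\ell_i$-subset of $[n]$ for each $i$. We call $z\in[n]$ a \emph{witness} for $(C_1,\dots,C_r)$ if
$$\sum_{i=1}^r|C_i\cap[z]|\le z-t.$$
A \emph{system} is a product $\mT=\mT_1\times\dots\times\mT_r$, where $\mT_i$ is a family of $\ell_i$-subsets of $[n]$, in which every tuple has a witness. The last part of the next proof is a standard argument on shifted families; see Frankl \cite{Frankl}.

\begin{lem}\label{reduce}
Let $(W_1,\dots,W_r)$ be bounded. There is a finite sequence of operators $S$ and elements of $GL(U)$ which, applied to all the $W_i$, turns them into the spans of $\{e_C:C\in\mT_i\}$, where the $\mT_i$ are shifted and form a system.
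\end{lem}
\begin{proof}
Let $S_j$ be the operator with $v=e_j$ and $H=\gen{e_m:m\ne j}$. The corresponding projections commute. So after $S_1,\dots,S_n$ have been applied, each space is invariant under all of these projections, and is therefore spanned by monomials.

For $i<j$, now apply the substitution $e_i\mapsto e_i+e_j$ and then $S_j$. Inspect each plane $\gen{e_i\wedge e_A,e_j\wedge e_A}$ with $i,j\notin A$. The effect is to replace $A\cup\{i\}$ by $A\cup\{j\}$ if the latter is absent, and nothing else changes. Each change increases the total sum of the elements. After finitely many steps we reach shifted families $\mT_1,\dots,\mT_r$. By Lemma \ref{shift} the tuple is still bounded, so $|C_1\cup\dots\cup C_r|\le n-t$ whenever $C_i\in\mT_i$.

Suppose that such a tuple has no witness. List the elements of all the $C_i$, with multiplicity, in increasing order. For $h\le n-t+1$, the $h$th element is at most $t+h-1$; assign to it the position $t+h-1$. Let $C_i'$ consist of the positions assigned to elements of $C_i$, completed to an $\ell_i$-set by the largest other elements of $[n]$. Then $|C'_i\cap[y]|\le|C_i\cap[y]|$ for all $y$, so $C_i'\in\mT_i$. But the $C_i'$ cover $\{t,\dots,n\}$, a contradiction.
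\end{proof}

\section{Inequalities concerning optimal systems}

The weight of a system $\mT$ is $w(\mT)=\prod_iw(\mT_i)$. A system is \emph{optimal} if its weight is maximum. Put
$$M=L+t,\qquad u=M-n\ge1.$$
For a vector $d=(d_1,\dots,d_r)$ of non-negative integers, write
$$|d|=\sum_id_i,\qquad z=t+|d|,\qquad a_i=\ell_i-d_i,\qquad b_i=z-d_i,\qquad E_i=\sum_{j\ne i}a_j.$$
The same quantities for a vector $d'$ carry primes. We call $d$ \emph{admissible} if $a_i\ge0$ and $b_i\le k_i$ for all $i$. Lowering a positive coordinate preserves admissibility. For admissible $d$ we have $b_i\ge t$ and
\begin{equation}\label{E}
E_i=M-\ell_i-b_i=u+k_i-b_i\ge u.
\end{equation}
Let $\mR_i(d)$ be the family of $\ell_i$-sets $C$ with $|C\cap[z]|\le d_i$. Then $\mR(d)=\prod_i\mR_i(d)$ is a system.

Every tuple with a witness $z$ lies in $\mR(d)$ for some admissible $d$. Indeed, start from $d_i=|C_i\cap[z]|$ and increase these numbers, keeping $d_i\le\ell_i$, until their sum is $z-t$.

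We identify an $\ell$-set $C$ with the Young diagram whose rows have lengths $c_\ell-\ell\ge\dots\ge c_1-1$. A diagram with $m$ cells then has weight $q^{-m}$. For a rectangular diagram $D$, possibly empty, let $\gen D$ be the family of $\ell$-sets whose diagrams contain $D$. Then
$$\mR_i(d)=\gen{D_i(d)},\quad\text{where $D_i(d)$ has $a_i$ rows of length $b_i$.}$$

\begin{lem}\label{rect}
Let $D$ and $D'$ be rectangular diagrams inside the $\ell\times(n-\ell)$ box. Then
$$q^{-|D|}\le w(\gen D)\le12q^{-|D|},\qquad w(\gen D\cap\gen{D'})\le q^{-|D'\setminus D|/50}\,w(\gen D).$$
\end{lem}
\begin{proof}
The total weight of all Young diagrams is $\kappa=\prod_{j\ge1}(1-q^{-j})^{-1}<3.463$. Remove $D$ from a diagram containing it, and cut along the vertical line through the right side of $D$. This leaves two diagrams, which determine the original one. Since $\kappa^2<12$, the first assertion follows. With two cuts we get $w(\gen D\cap\gen{D'})\le42q^{-|D\cup D'|}$, as $\kappa^3<42$.

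Let $h=|D'\setminus D|$, and assume $h\ge1$. Then the diagram $D$ itself is not in $\gen{D'}$. Hence
$$\frac{w(\gen D\cap\gen{D'})}{w(\gen D)}\le\min\left\{\frac{11}{12},\,42q^{-h}\right\}\le\left(\Big(\frac{11}{12}\Big)^{49}\cdot42q^{-h}\right)^{1/50}\le q^{-h/50}.\qedhere$$
\end{proof}

For the rest of this section, $\mT$ is an optimal system and all vectors are admissible. Define probability measures by $\nu_i(\mS)=w(\mS\cap\mT_i)/w(\mT_i)$, and let $\nu$ be their product. Write
$$p(d)=\nu(\mR(d)),\qquad\rho_i(d)=\frac{w(\mR_i(d))}{w(\mT_i)},\qquad\rho(d)=\prod_i\rho_i(d).$$
The definitions, the optimality of $\mT$ and the inclusion $\mT\subseteq\bigcup_d\mR(d)$ give, in turn,
\begin{equation}\label{basic}
\nu_i(\mR_i(d))\le\min\{1,\rho_i(d)\},\qquad\rho(d)\le1,\qquad\sum_dp(d)\ge1.
\end{equation}

\begin{lem}\label{gap}
If $p(d)>11/12$, then $\mT=\mR(d)$.
\end{lem}
\begin{proof}
The diagram $D_j(d)$ corresponds to the set $B_j=[d_j]\cup\{z+1,\dots,z+a_j\}$. If $B_j\notin\mT_j$ for some $j$, then Lemma \ref{rect} gives $p(d)\le\frac{11}{12}\rho(d)\le\frac{11}{12}$. So $B_j\in\mT_j$ for all $j$.

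Suppose that $C\in\mT_i$ and $|C\cap[z]|\ge d_i+1$. For $y\in[n]$, put $\sigma(y)=|C\cap[y]|+\sum_{j\ne i}|B_j\cap[y]|$. Then $\sigma(z)\ge z-t+1$.

Let $y\le z$. If $d_j\ge y$ for some $j\ne i$, then $\sigma(y)\ge y$. Otherwise $\sigma(y)\ge\sigma(z)-(z-y)$.

Let $y>z$. If $a_j\ge y-z$ for some $j\ne i$, then $\sigma(y)\ge\sigma(z)+(y-z)$. Otherwise $\sigma(y)\ge(y-k_i)+(L-\ell_i)=y-t+u$.

In every case $\sigma(y)>y-t$, so this tuple has no witness, a contradiction. Thus $\mT\subseteq\mR(d)$, and optimality gives equality.
\end{proof}

We now show that each inequality in \eqref{cond} yields a vector with $p(d)>11/12$. We begin with the two easier cases.

\begin{lem}\label{star}
If $L>n$, or if $L=n$ and $k_1=\dots=k_r$, then $w(\mR(d))<w(\mR(0))$ for all $d\ne0$. If $q^{L-n}\ge26r$, then $p(0)>11/12$.
\end{lem}
\begin{proof}
The diagrams inside an $a\times b$ box have total weight $G(a,b)=\prod_{j=1}^a\frac{1-q^{-b-j}}{1-q^{-j}}$. The cut used in Lemma \ref{rect} shows that
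$$w(\mR_i(d))\le q^{-a_ib_i}G(d_i,b_i)G(\ell_i,k_i-b_i),$$
with equality for $d=0$. Since $b_i=t+\sum_{j\ne i}d_j$, we have
\begin{equation}\label{area}
\sum_ia_ib_i=tL+\sum_id_i(E_i-t).
\end{equation}
Therefore
\begin{equation}\label{ratio}
\frac{w(\mR(d))}{w(\mR(0))}\le\prod_{i=1}^rq^{-d_i(E_i-t)}\frac{G(d_i,b_i)G(\ell_i,k_i-b_i)}{G(\ell_i,k_i-t)}.
\end{equation}
Here $E_i-t\ge u-t=L-n$, and $G(d_i,b_i)<2^{d_i}$ if $d_i\ge1$. So the ratio is less than $(2q^{n-L})^{|d|}$ for $d\ne0$. This settles the case $L>n$. If $q^{L-n}\ge26r$, it also gives
$$1-p(0)\le\sum_{d\ne0}\rho(d)<\Big(1-\frac1{13r}\Big)^{-r}-1\le\frac1{12}.$$

Finally, let $L=n$ and $k_1=\dots=k_r=k$. A factor in \eqref{ratio} is at most $1$ if $d_i=0$, and less than $1$ if $d_i\ge1$ and $E_i>t$. Suppose that $d_i\ge1$ and $E_i=t$. Then $b_i=k$ by \eqref{E}, so $d_i$ is a smallest coordinate of $d$. Hence $k-t=\sum_{j\ne i}d_j\ge d_i+1$. Also $a_i=\max_ja_j\ge1$, so $\ell_i\ge d_i+1$. The factor is again less than $1$, because
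$$G(d_i,k)<\prod_{j=1}^{d_i}(1-q^{-j})^{-1}<G(d_i+1,d_i+1)\le G(\ell_i,k-t).$$
The middle inequality uses $\sum_{j\ge d_i+2}q^{-j}\le q^{-d_i-1}$.
\end{proof}

The next proof is in the spirit of the pushing--pulling method of Ahlswede and Khachatrian \cite{AK2}.

\begin{lem}\label{larget}
If $q^t>(24r)^r$, then $p(d)>11/12$ for some $d$.
\end{lem}
\begin{proof}
Put $\varepsilon=1/(24r)$. Let $g$ be the largest integer such that every tuple of $\mT$ has a witness at least $g$. Since $n$ is never a witness, $g<n$. Call two sets of the same size \emph{equivalent} if they agree outside $[g+1]$. Passing to an equivalent set does not affect witnesses larger than $g$.

Call $C\in\mT_i$ \emph{pivotal} if $|C\cap[g]|\le g-t$ and every member of $\mT_i$ equivalent to $C$ contains $g+1$. The class of a pivotal set corresponds to the diagrams in an $m\times b$ box, where $m=|C\cap[g+1]|$ and $b=g+1-m\ge t$. The sets containing $g+1$ correspond to the diagrams with a full first row. They carry at most a $q^{-t}$ fraction of the weight of the class.

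Consider a tuple of $\mT$ with no witness larger than $g$; such tuples exist. It has the witness $g$. Replace each non-pivotal member by an equivalent member of the same family that avoids $g+1$. For the new tuple, $g$ is a witness and $g+1$ is not, so at least two of its members contain $g+1$. Hence the original tuple has at least two pivotal members.

Let $\xi>0$ be the largest measure of the set of pivotal members in one family, attained in $\mT_h$. Add to $\mT_h$ the classes of its pivotal members, and delete the pivotal members of all other families. By the last paragraph, the result is a system. Thus
$$\big(1+(q^t-1)\xi\big)(1-\xi)^{r-1}\le1.$$
The left side is log-concave in $\xi$, equals $1$ at $0$, and exceeds $1$ at $1-\varepsilon$. So $\xi>1-\varepsilon$.

Let $\mS_h$ be the set of pivotal members of $\mT_h$, and let $\mS_i=\mT_i$ for $i\ne h$. Let $m_i$ be the largest integer for which $\mS_i'=\{C\in\mS_i:|C\cap[g]|\ge m_i\}$ has measure at least $\varepsilon$. Suppose that $\sum_im_i>g-t$. Then every tuple of $\prod_i\mS_i'$ has a witness larger than $g$. Closing $\mS_h'$ under equivalence gives a system of weight at least $q^t\varepsilon^rw(\mT)>w(\mT)$, which is impossible.

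Hence $\sum_im_i\le g-t$. Increase the $m_i$ to an admissible vector $d$ with $z=g$. Then $p(d)>1-(r+1)\varepsilon\ge11/12$.
\end{proof}

We turn to the main case. For the rest of this section, assume that
$$Q:=q^M\ge2^{10^9},$$
and number the families so that $\ell_1=\max_i\ell_i$. In numerical estimates we use $r,n<M\le\log_2Q$. Let $\mathbf 1_j$ denote the $j$th unit vector.

Suppose that $d_j\ge1$. Passing from $d$ to $d-\mathbf 1_j$ adds a row of length $b_j$ to $D_j$, and removes a column of height $a_i$ from every other $D_i$. By Lemma \ref{rect},
$$\rho(d)\le12q^{b_j-E_j/50}\rho(d-\mathbf 1_j)\le q^{5b_j-E_j/50}\rho(d-\mathbf 1_j).$$
For $j\ge2$, \eqref{E} gives $E_j\ge M/2-b_j$. Hence
\begin{equation}\label{lower}
\rho(d)\le Q^{-1/250}\rho(d-\mathbf 1_j)\qquad\text{if } j\ge2,\ d_j\ge1,\ b_j\le M/1000.
\end{equation}

There may be exponentially many admissible vectors. The next lemma shows that few of them matter.

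\begin{lem}\label{tail}
We have $\sum_d\sqrt{p(d)}\le2M^2$.
\end{lem}
\begin{proof}
If $z\le M/1000$, then repeated use of \eqref{lower} gives $p(d)\le\rho(d)\le Q^{-(d_2+\dots+d_r)/250}$. These vectors contribute at most $n(1-Q^{-1/500})^{-r}\le2n$.

Now fix $z>M/1000$, and put $\psi(x)=\min\{x,x^{-1}\}^{1/4}$. By \eqref{basic},
$$\sqrt{p(d)}\le\prod_i\min\{1,\rho_i(d)\}^{1/2}\rho_i(d)^{-1/4}=\prod_i\psi(\rho_i(d)).$$
With $z$ fixed, $\rho_i(d)$ depends only on $d_i$. In the range $d_i\le z/2$, increasing $d_i$ by one removes at least $z/2$ cells from $D_i$. This multiplies $\rho_i$ by at least $q^{z/2}/12\ge R$, where $R=Q^{1/2500}$. So at most one of these values of $\rho_i$ lies strictly between $R^{-1/2}$ and $R^{1/2}$, and
$$\sum_{d_i\le z/2}\psi(\rho_i)\le1+\frac{2R^{-1/8}}{1-R^{-1/4}}\le1+3Q^{-1/20000}.$$
All coordinates of $d$ except a largest one are at most $z/2$, and they determine the remaining coordinate. Since $\psi\le1$, this value of $z$ contributes at most $r(1+3Q^{-1/20000})^{r-1}\le2r$. The total is at most $2n+2rn\le2M^2$.
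\end{proof}

Put $\eta=Q^{-10^{-6}}$, and call $d$ \emph{heavy} if $p(d)\ge\eta$. For heavy $d$, \eqref{basic} and \eqref{lower} imply
\begin{gather}
\eta\le\prod_{j\in J}\rho_j(d)\le\eta^{-1}\quad\text{for all }J\subseteq[r],\label{heavy1}\\
b_j>M/1000\quad\text{whenever } j\ge2\text{ and }d_j\ge1.\label{heavy2}
\end{gather}
The upper bound in \eqref{heavy1} follows from the lower bound for the complement of $J$.

\begin{lem}\label{sep}
Let $d$ and $d'$ be heavy, with $(d_2,\dots,d_r)\ne(d_2',\dots,d_r')$. Then for every $i\in[r]$,
$$\prod_{j\ne i}\nu_j\big(\mR_j(d)\cap\mR_j(d')\big)\le\eta.$$
\end{lem}
\begin{proof}
Put $\Delta=\sum_{j\ne i}|D_j(d)\mathbin{\triangle}D_j(d')|$. Apply the second inequality of Lemma \ref{rect} in both directions and take the geometric mean. With \eqref{heavy1}, this bounds the product by
$$q^{-\Delta/100}\prod_{j\ne i}\sqrt{\rho_j(d)\rho_j(d')}\le q^{-\Delta/100}\eta^{-1}.$$
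So it suffices to show that $\Delta\ge M/5000$. Suppose that $\Delta<M/5000$.

We first show that $|z-z'|\le\Delta$. By symmetry let $z\ge z'$. By \eqref{E} there is $j\ne i$ with $a_j\ge1$. If $a_j'\ge1$, then comparing the first rows and first columns of the two rectangles gives $\Delta\ge|a_j-a_j'|+|b_j-b_j'|\ge z-z'$. If $a_j'=0$, then $z'\ge\ell_j\ge d_j$, and $\Delta\ge b_j\ge z-z'$.

Next, take any $j\ge2$ with $d_j\ne d_j'$, and now name the two vectors so that $d_j>d_j'$. By \eqref{heavy2},
$$b_j'>b_j-|z-z'|>4M/5000.$$
The last row of $D_j(d')$ has $b_j'>\Delta$ cells and lies outside $D_j(d)$. Hence $j=i$. Thus $i\ge2$, and the two vectors agree outside the coordinates $1$ and $i$. Moreover $f:=d_i-d_i'\ge1$ and $b_i'>4M/5000$.

Put $e=\max\{d_1-d_1',0\}$ and $d^*=d-e\mathbf 1_1$. The rectangle $D_i(d^*)$ has $a_i=a_i'-f$ rows of length $b_i-e\le b_i'$. By Lemma \ref{rect} and \eqref{heavy1},
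$$\rho_i(d^*)\ge q^{fb_i'}\rho_i(d')/12\ge q^{fb_i'}\eta/12.$$
The last $e$ rows of $D_1(d')$ lie outside $D_1(d)$, so $eb_1'\le\Delta$. It follows that
$$|D_1(d^*)|-|D_1(d)|=eb_1=e(b_1'+f)\le2f\Delta.$$
For $j\ge2$ we have $D_j(d^*)\subseteq D_j(d)$. Hence $\prod_{j\ne i}\rho_j(d^*)\ge q^{-2f\Delta}\eta/12$. Altogether,
$$\rho(d^*)\ge q^{f(b_i'-2\Delta)}\eta^2/144\ge Q^{1/2500}\eta^2/144>1,$$
contrary to \eqref{basic}.
\end{proof}

\begin{lem}\label{conc}
If $d$ maximizes $p(d)$, then $p(d)>11/12$.
\end{lem}
\begin{proof}
By \eqref{basic} and Lemma \ref{tail}, we have $1\le2M^2\sqrt{p(d)}$. So $p(d)\ge1/(4M^4)$, and $d$ is heavy. The same lemma shows that there are at most $2M^2/\sqrt\eta$ heavy vectors, and that the sum of $p(d')$ over the other vectors is at most $2M^2\sqrt\eta$.

Fix $i$, and put $\alpha_0=\nu_i(\mR_i(d))$ and $\beta_0=\prod_{j\ne i}\nu_j(\mR_j(d))$. Let $\mS$ be the set of tuples of $\mT$ with $C_i\notin\mR_i(d)$ and $C_j\in\mR_j(d)$ for all $j\ne i$. Then $\nu(\mS)=(1-\alpha_0)\beta_0$. Every tuple of $\mS$ lies in some $\mR(d')$. By Lemma \ref{sep} and the bounds just given, the vectors $d'$ with $(d_2',\dots,d_r')\ne(d_2,\dots,d_r)$ cover a part of $\mS$ of measure at most $4M^2\sqrt\eta$.

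It remains to consider the vectors that differ from $d$ only in the first coordinate. As this coordinate increases, $\mR_1$ grows and the other $\mR_j$ shrink. So only the following vectors can cover tuples of $\mS$: the admissible vectors $d^{(h)}=d+h\mathbf 1_1$ if $i=1$, and $d^{(h)}=d-h\mathbf 1_1$ if $i\ge2$, where $h=1,2,\dots$. In both cases the families $\mR_i(d^{(h)})$ increase with $h$, and the sets
$$\mathscr B_h=\prod_{j\ne i}\big(\mR_j(d)\cap\mR_j(d^{(h)})\big)$$
decrease with $h$. Let $\alpha_h=\nu_i(\mR_i(d^{(h)}))$, and let $\beta_h$ be the measure of $\mathscr B_h$. By the choice of $d$,
$$\alpha_h\beta_h\le p(d^{(h)})\le\alpha_0\beta_0.$$
Classify the tuples of $\mS$ covered by these vectors according to the least $h$ with $C_i\in\mR_i(d^{(h)})$. Their measure is at most
$$\sum_{h\ge1}(\alpha_h-\alpha_{h-1})\beta_h\le\alpha_0\beta_0\sum_{h\ge1}\Big(1-\frac{\alpha_{h-1}}{\alpha_h}\Big)\le\alpha_0\beta_0\ln\frac1{\alpha_0}.$$
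Consequently
$$\beta_0(1-\alpha_0+\alpha_0\ln\alpha_0)\le4M^2\sqrt\eta.$$
Now $1-x+x\ln x\ge(1-x)^2/2$ for $0<x\le1$, and $\beta_0\ge p(d)\ge1/(4M^4)$. Hence $1-\alpha_0\le6M^3\eta^{1/4}$. Summing over $i$, we obtain
$$1-p(d)\le6M^4\eta^{1/4}\le6(\log_2Q)^4\,Q^{-1/(4\cdot10^6)}<\frac1{12}.\qedhere$$
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{main1}}

By Lemmas \ref{gap}, \ref{star}, \ref{larget} and \ref{conc}, every optimal system equals $\mR(d)$ for some admissible $d$. If $\dim Z=z$ and $F\in\qb V{k_i}$, then
\begin{equation}\label{dual}
\dim(F\cap Z)=z-\ell_i+\dim(F^\perp\cap Z^\perp).
\end{equation}
So \eqref{count} gives $|\mA_{k_i}(Z,d_i)|=q^{k_i\ell_i}w(\mR_i(d))$. Thus the optimal weight, multiplied by $\prod_iq^{k_i\ell_i}$, is attained as the product of the sizes of some $r$-cross $t$-intersecting families.

Let $W_i$ be the span of $\{\omega_{F^\perp}:F\in\mF_i\}$, and let $\mT$ be the system given by Lemma \ref{reduce}. By Lemma \ref{shift} and \eqref{count},
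$$|\mF_i|\le|\Pt(W_i)|\le q^{k_i\ell_i}w(\mT_i).$$
Since $\prod_i|\mF_i|$ is maximum, all these inequalities are equalities and $\mT$ is optimal. Hence $\mT=\mR(d)$ for an admissible $d$, and no step in Lemma \ref{reduce} changes any of the numbers $|\Pt(W_i)|$.

Put $y=n-z$. Since $1\le b_i\le k_i$, we have $a_i\le y<n-\ell_i+a_i$. Apply Lemma \ref{unshift} to the steps in reverse order. We obtain $y$-subspaces $Y_i\le U$ such that
$$\{F^\perp:F\in\mF_i\}=\left\{T\in\qb U{\ell_i}:\ \dim(T\cap Y_i)\ge a_i\right\}.$$

We claim that the $Y_i$ with $a_i\ge1$ coincide. Suppose that $Y_j\ne Y_m$ and $a_j,a_m\ge1$. We choose $y+1$ independent vectors, at most $a_i$ of them from each $Y_i$. There are $\sum_ia_i=y+u$ choices available. Reserve one from $Y_j$ and one from $Y_m$. Since each $Y_i$ has dimension $y$, the other choices greedily provide $y-1$ independent vectors. Let $X$ be their span. The images of $Y_j$ and $Y_m$ in $U/X$ are non-zero. They are not the same line, as $Y_j\ne Y_m$. So the reserved choices provide two more independent vectors.

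Extend the vectors chosen from $Y_i$ to an $a_i$-subspace of $Y_i$. This subspace, together with any $d_i$ further vectors, lies in $F_i^\perp$ for some $F_i\in\mF_i$. We can therefore achieve
$$\dim\sum_iF_i^\perp\ge y+1+|d|=n-t+1,$$
a contradiction. This proves the claim.

Let $Y$ be the common subspace, and let $Z\le V$ satisfy $Z^\perp=Y$. If $a_i=0$, the choice of $Y_i$ is irrelevant. By \eqref{dual}, $\mF_i=\mA_{k_i}(Z,d_i)$ for all $i$. The formula for the maximum follows, because exactly
$$N_e=q^{e(k-z+e)}\qb ze\qb{n-z}{k-z+e}$$
of the $k$-subspaces meet $Z$ in dimension $z-e$. \qed

\subsection{Proof of Theorem \ref{main2}}

Let $d$ be the admissible vector found above. It maximizes $w(\mR(d))$, so (i) follows from Lemma \ref{star}. From now on, all $k_i$ equal $k$, and $\ell=n-k$.

(ii) Fix $z$. In the range where the numbers $N_e$ are positive, the ratio
$$\frac{N_{e+1}}{N_e}=\frac{(q^{z-e}-1)(q^{\ell-e}-1)}{q(1-q^{-e-1})(1-q^{-(k-z+e+1)})}$$
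decreases with $e$. So the sequence is log-concave, and its partial sums $|\mA_k(Z,e)|$ are strictly log-concave in this range. If $d_i\ge d_j+2$, then replacing $(d_i,d_j)$ by $(d_i-1,d_j+1)$ increases the product, a contradiction.

(iii) The assumption on $n$ gives $t-u=rk-(r-1)n\ge7(r-1)\ge4r+1$. Write $k-t=(r-1)m+s$ with $m\ge1$ and $0\le s\le r-2$. Let $d^\circ$ have $s$ coordinates equal to $m+1$ and the others equal to $m$. Since $u\ge1$, we have $\ell\ge m+1$. So $d^\circ$ is admissible, and its numbers $b_i$ are $k-1$ or $k$. By \eqref{E} and \eqref{area},
$$\sum_i|D_i(d^\circ)|\le tL-r(t-u-1).$$
Suppose that $|d|\le r-1$. Whenever $d_i\ge1$, we then have $b_i\le t+r-2<k$, and so $E_i\ge u+1$. Hence
$$\sum_i|D_i(d)|\ge tL-(r-1)(t-u-1)\ge\sum_i|D_i(d^\circ)|+4r.$$
By Lemma \ref{rect}, $w(\mR(d))\le12^rq^{-4r}w(\mR(d^\circ))<w(\mR(d^\circ))$, a contradiction.

So $|d|\ge r$, and (ii) gives $d_i\ge1$ for all $i$. Every hyperplane of $V$ meets $Z$ in dimension at least $z-1\ge b_i$, and therefore contains a member of $\mA_k(Z,d_i)$. Hence $\bigcap_{F\in\mF_i}F=\{0\}$. \qed

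\medskip
\noindent{\bf Remark.} The threshold in Theorem \ref{main2}(i) cannot be lowered in general. Let all $k_i$ equal $k\ge t+r-1$, and let $n-t<L<n$. Then \eqref{area} gives $\sum_i|D_i(d^\circ)|<tL$, so stars are not extremal for $q>12^r$.

The constant $2^{10^9}$ has not been optimized. We know of no parameters for which the conclusion of Theorem \ref{main1} fails, but our proof does not cover the finitely many parameter sets that violate all three inequalities in \eqref{cond}.

\end{document}
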